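\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{Flat surfaces with boundary and prescribed turning numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flat cone metric with polygonal boundary assigns a turning number to every closed curve and to every arc between two sides. We ask which systems of angles and turning numbers occur. When all of them are multiples of $\pi/2$, this is the question of which boundary-aligned cross fields can be deformed to the cross field of a quadrilateral mesh. We answer it, for arbitrary real angles, on all surfaces with boundary of genus at least three: the only obstruction is that the sides of a translation surface add up to zero. If the holonomy is nontrivial, there is also no obstruction in genus zero or two, nor in genus one with at least three singular ends. Examples show that these restrictions cannot be dropped.
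\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about flat cone metrics on compact surfaces with polygonal boundary. Such a metric carries a multivalued parallel vector field, and we study which homotopy classes of vector fields arise in this way. We prove that in genus at least three every class arises, unless it is excluded by Stokes' theorem. The question comes from quadrilateral meshing, where one first designs a field of crosses tangent to the boundary, and then looks for a mesh that follows it.

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with nonempty boundary. Let $V\subset\Sigma$ be a finite set and $\theta:V\to(0,\infty)$ a function. The interior points of $V$ are called {\em cones} and the others {\em corners}. The components of $\partial\Sigma\setminus V$ are called {\em sides}, and are oriented with $\Sigma$ on their left. A {\em reference metric} is a Riemannian metric on $\Sigma\setminus V$ which is flat near $V\cup\partial\Sigma$, has geodesic sides, and is a Euclidean cone or sector of angle $\theta(v)$ near each $v\in V$. A {\em field} $\xi$ consists of a reference metric and a multivalued unit vector field on $\Sigma\setminus V$, parallel near $V\cup\partial\Sigma$, whose branches differ by constant rotations.

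Let $\gamma$ be an immersed closed curve in $\Sigma\setminus V$, or an immersed arc which meets the sides perpendicularly at its endpoints. The {\em turning number} $\tau(\gamma)\in\RR$ is the total change along $\gamma$ of the angle from $\xi$ to the tangent vector. It is invariant under regular homotopies which avoid $V$. On closed curves, its reduction modulo $2\pi$ is a character of $H_1(\Sigma\setminus V;\ZZ)$, the {\em holonomy} of $\xi$. Two fields are {\em equivalent} if they have the same $\theta$ and the same $\tau$. This amounts to a homotopy relative to the boundary, see Lemma~\ref{torsor}. We say that $\xi$ is {\em realizable} if it is equivalent to the parallel field of a flat metric.

The angles alone can always be prescribed, subject to the Gauss--Bonnet formula, by a theorem of Troyanov \cite{Tro}. Veech \cite{Vee} studied how the holonomy of the resulting metric varies over Teichm\"uller space. On closed surfaces, the existence of metrics with given angles and finite holonomy was determined by Masur and Smillie \cite{MS} and by Gendron and Tahar \cite{GT}, and Campen, Shen, Zhou and Zorin \cite{CSZZ} gave a construction for holonomy of order dividing four. Shen, Zhu, Capouellez, Panozzo, Campen and Zorin \cite{Shen} asked which cross fields can be quadrangulated. They showed that on closed surfaces the turning numbers can be prescribed under a coprimality condition on the cones, with one exception on the torus. Recently Zhu \cite{Zhu} determined all realizable $\ZZ/4\ZZ$-valued holonomies on closed surfaces. Surfaces with boundary appear among the extensions and open problems in \cite[\S 6.1]{Zhu}, again at the level of holonomy.

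Here we treat surfaces with boundary, with arbitrary real angles, and we prescribe the turning numbers themselves and not only their residues modulo $2\pi$. The rerouting argument of \cite{Shen} changes turning numbers by moving curves across cones. It does not suffice for us, since it has discrete orbits in a continuous space of fields, and since there may be no cones at all. Instead, we degenerate a field by collapsing arcs, in the way that saddle connections are shrunk in \cite{KZ,EMZ}. We prove that a realization of the degenerate field can be opened up again without changing any turning number. The degenerations end either in genus zero, where a degree argument applies, or with a single boundary component, which we insert at the zero of an abelian differential.

\subsection{Main results}

\begin{definition}
An {\em end} of a field is a cone or a boundary component. The {\em order} of a cone $v$ and of a boundary component $B$ are
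$$\mu(v)=\frac{\theta(v)}{2\pi}-1,\qquad \mu(B)=-\frac{t(B)}{2\pi}-1,\qquad\text{where}\quad t(B)=\sum_{v\in V\cap B}(\pi-\theta(v)).$$
An end is {\em singular} if its order is not zero.
\end{definition}

\begin{definition}
Suppose that $\xi$ has trivial holonomy. Then each side $\sigma$ has a direction $u(\sigma)\in S^1\subset\CC$ with respect to a fixed branch of $\xi$. We say that $\xi$ is {\em balanced} if $\sum_\sigma \ell_\sigma u(\sigma)=0$ for some positive numbers $\ell_\sigma$.
\end{definition}

A flat surface with trivial holonomy is a translation surface, and the integral of $dz$ over its boundary vanishes. So a realizable field with trivial holonomy is balanced. Our first result is that nothing else is required.

\begin{theorem}\label{main1}
Let $g\geq 3$. A field on $\Sigma$ is realizable if and only if it has nontrivial holonomy or is balanced.
\end{theorem}

For nontrivial holonomy we also obtain the lower genera.

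\begin{theorem}\label{main2}
Let $\xi$ be a field with nontrivial holonomy. If $g=1$, assume that $\xi$ has at least three singular ends. Then $\xi$ is realizable.
\end{theorem}

A {\em cross field} is a field for which the rotations between branches, and the angles between the branches and the sides, are multiples of $\pi/2$. A {\em quadrilateral mesh} is a decomposition of $\Sigma$ into unit squares glued edge to edge. It carries the cross field parallel to the edges.

\begin{corollary}\label{mesh}
A cross field is equivalent to the cross field of a quadrilateral mesh in each of the following cases:
\begin{itemize}
\item $g\neq1$ and the holonomy is nontrivial, for instance because some cone has angle $3\pi/2$ or $5\pi/2$;
\item $g=1$, the holonomy is nontrivial, and there are at least three singular ends;
\item $g\geq3$, the holonomy is trivial, and for every side there is a side with the opposite direction.
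\end{itemize}
For $g\geq3$, no other cross field is equivalent to that of a mesh.
\end{corollary}

Theorem~\ref{main1} fails in each genus $g\leq2$, and Theorem~\ref{main2} fails in genus one with two singular ends, even for cross fields. See Examples~\ref{ex:trivial} and~\ref{ex:torus}. We do not classify the exceptions in these remaining cases.

\subsection{Outline of the paper}

\begin{itemize}
\item In Section~\ref{sec:fields}, we recall the rules for turning numbers and find nonseparating curves with suitable turning numbers.
\item In Section~\ref{sec:collapse}, we define the collapse of an arc and prove that it can be reversed on flat surfaces.
\item In Section~\ref{sec:zero}, we treat surfaces of genus zero.
\item In Section~\ref{sec:nontrivial}, we remove handles one by one, and prove Theorem~\ref{main2}.
\item In Section~\ref{sec:trivial}, we treat trivial holonomy, and prove Theorem~\ref{main1}.
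\item In Section~\ref{sec:mesh}, we prove Corollary~\ref{mesh} and give the examples in low genus.
\end{itemize}

\section{Fields and turning numbers}\label{sec:fields}

A cone of angle $2\pi$ or a corner of angle $\pi$ is called {\em regular}. Adding or forgetting a regular point does not affect realizability, and neither does an orientation-preserving diffeomorphism. A corner is {\em convex} if its angle is less than $\pi$. From now on, curves and arcs are simple and oriented.

\subsection{The space of fields}

\begin{lemma}\label{torsor}
Fields with angles $\theta$ exist if and only if
\begin{equation}\label{GB}
\sum_E\mu(E)=2g-2,
\end{equation}
where $E$ runs over the ends. Their equivalence classes form an affine space over $H^1(\Sigma,\partial\Sigma;\RR)$, where a cohomology class acts by adding its periods to $\tau$. Each class can be represented with any given reference metric.
\end{lemma}

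\begin{proof}
Up to isotopy, two reference metrics with the same angles are joined by a path of reference metrics, along which a field can be carried without changing $\tau$. So we fix the metric, with curvature $K$. Up to a constant rotation, a field is the same as its connection form. This is a $1$-form $\alpha$ vanishing near $V\cup\partial\Sigma$ with $d\alpha=K\,dA$, and $\tau(\gamma)$ is the total geodesic curvature of $\gamma$ plus $\int_\gamma\alpha$. Such a form exists if and only if $\int K\,dA=0$, which is \eqref{GB} by the Gauss--Bonnet formula. Two of them differ by an arbitrary closed form vanishing near $V\cup\partial\Sigma$. The turning numbers agree exactly when this form is $df$ with $f=0$ near $\partial\Sigma$. In this case, rotating by $sf$ for $0\leq s\leq1$ is a homotopy between the two fields.
\end{proof}

Thus a field is determined by its angles and by the turning numbers of curves and arcs that form a basis of $H_1(\Sigma,\partial\Sigma;\ZZ)$, and these numbers are arbitrary.

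\subsection{Twists and band sums}

We use two standard rules for winding numbers, see \cite{HJ}. Let $\gamma$ be a curve or an arc, and let $c$ be a closed curve. If $\gamma$ crosses $c$ once, then a Dehn twist about $c$ changes $\tau(\gamma)$ by $\pm\tau(c)$, and its inverse gives the other sign. If $\gamma$ is disjoint from $c$, and $\gamma'$ is their band sum along a band attached to the left of $c$, then
\begin{equation}\label{band}
\tau(\gamma')=\tau(\gamma)\pm(\tau(c)+2\pi),
\end{equation}
according as the band is attached to the left or to the right of $\gamma$. This is the Gauss--Bonnet formula for the region between $\gamma$, $c$ and $\gamma'$. If $c$ encircles an end $E$ which lies on its right, then $\tau(c)+2\pi=-2\pi\mu(E)$.

\begin{lemma}\label{curves}
Let $g\geq1$.
\begin{enumerate}
\item Every one-holed torus in $\Sigma\setminus V$ contains a nonseparating curve $a$ with $|\tau(a)|<\pi$.
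\item Suppose that no nonseparating curve satisfies $0<|\tau(a)|<\pi$. Then there are curves $a,b$ crossing once, with $\tau(a)=0$ and $\tau(b)=\lambda\geq0$, such that the following holds. Every element of $\lambda\ZZ$ is the turning number of a nonseparating curve. The image of the holonomy is generated by $\lambda$. We have $2\pi\mu(E)\in\lambda\ZZ$ for every end $E$, and $2\pi\in\lambda\ZZ$ if $g\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair of curves crossing once a {\em handle}. Dehn twists about the two curves of a handle perform the Euclidean algorithm on their turning numbers. It produces the value zero or arbitrarily small nonzero values. This proves (1).

Under the assumption of (2) the algorithm terminates. So the turning numbers of each handle generate a cyclic group $\lambda\ZZ$, with $\lambda=0$ or $\lambda\geq\pi$, and they can be changed to $(0,\lambda)$. Ascending chains of such groups are finite. Choose a handle $(a,b)$ with turning numbers $(0,\lambda)$ for which $\lambda\ZZ$ is maximal. Twisting $a$ about $b$ gives all multiples of $\lambda$.

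Let $c$ be a curve disjoint from $a\cup b$. Join it to $a$ by a band disjoint from $b$, and orient $c$ with the band on its left. The band sum and $b$ form a handle, so $\tau(c)+2\pi\in\lambda\ZZ$ by \eqref{band} and maximality. This gives the claim on the ends. It also gives the claim on the holonomy, because $a$, $b$ and the curves $c$ generate $H_1(\Sigma\setminus V;\ZZ)$. If $g\geq2$, then by (1) we can take $c$ with $\tau(c)=0$, and so $2\pi\in\lambda\ZZ$.
\end{proof}

\section{Collapsing arcs}\label{sec:collapse}

\subsection{Three types of collapse}

Let $e$ be an arc from a corner $v$ to a different point $v'\in V$, straight near its endpoints and otherwise disjoint from $V$. We consider three types, and attach one or two {\em new angles} to each.

\begin{itemize}
\item[(I)] The arc $e$ is a side. The new angle is $\theta(v)+\theta(v')-\pi$.
\item[(II)] The arc $e$ runs through the interior, and $v'$ is a cone of positive order. The new angle is $\theta(v)+2\pi\mu(v')$.
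\item[(III)] The arc $e$ runs through the interior, does not separate $\Sigma$, and $v'$ is a corner. It divides the two angles as $\theta(v)=l+r$ and $\theta(v')=l'+r'$, with $l,l'$ on its left. The new angles are
$$\beta_l=l+l'-\pi-\tau(e),\qquad\beta_r=r+r'-\pi+\tau(e),$$
where $\tau(e)$ is the total change of the angle from $\xi$ to $e$. They do not change when $e$ is bent near its endpoints, and $\beta_l+\beta_r=\theta(v)+\theta(v')-2\pi$.
\end{itemize}

We call $e$ {\em collapsible} if its new angles are positive. In this case we can arrange that $e$ is geodesic, and that the metric is flat and the field parallel near $e$. Indeed, we only need $\tau(e)=0$. In type II we rotate the field near the cone. In type III we choose $l\in(0,\theta(v))$ and $l'\in(0,\theta(v'))$ with $l+l'=\beta_l+\pi$.

Cutting along $e$ now gives a field $\xi_e$ on a connected surface, with two {\em new sides}. In type I we put $\xi_e=\xi$ and call $e$ the new side. Next we shrink the new sides to points, and give the resulting corners the new angles. This preserves $t(B)$ for each boundary component $B$ of $\xi_e$. So there is a field $\xi/e$ with these angles which has the same turning numbers as $\xi_e$ on closed curves and on arcs between the old sides. We say that $\xi/e$ is obtained by {\em collapsing} $e$.

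\begin{definition}
A field is {\em flexible} if its holonomy is nontrivial, or if its holonomy is trivial and two of its sides are not parallel. An end is {\em free} if its order is not one of the integers $-1,0,1,2,\dots$.
\end{definition}

A field with a convex corner is flexible. So is a field with a free end $E$: either the holonomy around $E$ is nontrivial, or $E$ is a boundary component with $t(E)>0$, which has a convex corner.

\subsection{Reversing a collapse}

\begin{proposition}\label{open}
Let $e$ be collapsible and let $\xi/e$ be realizable. Then $\xi$ is realizable in each of the following cases:
\begin{enumerate}
\item $\xi/e$ is flexible;
\item $\xi$ has trivial holonomy, and $e$ is of type II or III, or is a side parallel to another side.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ realize $\xi/e$. It suffices to realize $\xi_e$ so that the two new sides, if there are two, have equal length, since we can then glue them. We will obtain each new side as the base of a thin triangle inserted in $X$.

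First we choose where to insert the triangles. In types I and III, consider a new side with angles $x,x'$ at its endpoints. It corresponds to a corner of $X$ of angle $x+x'-\pi>0$. Choose $\alpha\in(0,\pi)$ with $\pi-x'<\alpha<x$, and draw a short segment which divides this corner into the angles $x-\alpha$ and $x'-(\pi-\alpha)$. Along it we will insert a triangle with base angles close to $\alpha$ and $\pi-\alpha$. In type II the two new sides are adjacent, with consecutive angles $l,\theta(v'),r$, where $l+r=\theta(v)$. Choose a positive $\alpha<\min(l,r,\pi)$, and draw two short segments which divide the corner of $X$ into the positive angles
$$l-\alpha,\qquad\theta(v')-2\pi+2\alpha,\qquad r-\alpha.$$
Along each we will insert a triangle as before, with the base angle $\pi-\alpha$ towards the middle. In all cases the base angles determine a direction for each new side.

Triangulate $X$ geodesically, adding regular vertices, so that the short segments are edges. Replace each segment by a degenerate triangle whose base has length zero. This gives a triangulation of the surface of $\xi_e$. On the complement of its vertices, the tangent bundle of $X$ induces a flat Hermitian line bundle $L$. By a {\em cocycle} we mean a choice of a parallel section of $L$ along each oriented edge, changing sign with the orientation, with sum zero around each triangle. The edge vectors of $X$ form a cocycle $z$ which vanishes on the new sides.

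Suppose that values are prescribed on the boundary edges. The map from values on the interior edges to sums around the triangles is the boundary map of the dual graph with coefficients in $L$. This graph is connected and carries the holonomy of $X$. So the cokernel is zero if the holonomy is nontrivial, and otherwise it is identified with $\CC$ by the total sum. Hence the boundary values extend to a cocycle if the holonomy is nontrivial, or if they add up to zero.

We claim that there is a cocycle $w$ which is the unit vector in the chosen direction on each new side, and a real multiple of $z$ on each other boundary edge. Only the case where $X$ has trivial holonomy needs an argument. In case (1), the old sides span $\CC$ over $\RR$, so we can make the sum vanish. In case (2), either the two new sides have opposite directions, or the single new side is cancelled by an old side parallel to it. This proves the claim.

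For small $\varepsilon>0$, every triangle is nondegenerate and positively oriented for the cocycle $z+\varepsilon w$. For the old triangles this is an open condition. The inserted triangles have base of length $\varepsilon$, and their angles tend to $\alpha$, $\pi-\alpha$ and $0$. Gluing all triangles gives a flat surface $X_\varepsilon$. Its holonomy is that of $L$, and the directions of its boundary edges do not depend on $\varepsilon$. Therefore its angles and turning numbers are constant modulo $2\pi$, and hence constant, being continuous in $\varepsilon$. Letting $\varepsilon\to0$, we see that the angles are those of $\xi_e$. In the same way, the closed curves and the arcs between old sides which avoid the short segments have the same turning numbers as on $X$. These contain a basis of the relative homology, so $X_\varepsilon$ realizes $\xi_e$. All new sides have length $\varepsilon$.
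\end{proof}

We say that $\xi$ {\em reduces} to $\xi'$ if $\xi'$ is obtained by a sequence of collapses, adding or forgetting regular points on the way. If $\xi/e$ is flexible, then so is $\xi$. Thus we have the following.

\begin{corollary}\label{reduce}
A field which reduces to a flexible realizable field is realizable.
\end{corollary}

\subsection{Merging corners and cutting a handle}

\begin{lemma}\label{merge}
Let $v_1,\dots,v_n$ be consecutive corners with $\sum_i(\pi-\theta(v_i))<\pi$. Then they can be merged into one corner by collapsing the $n-1$ sides between them. In particular, the corners of a boundary component $B$ with $\mu(B)\geq-1$ can be merged into one corner, of angle $3\pi+2\pi\mu(B)$.
\end{lemma}

\begin{proof}
Each exterior angle $\pi-\theta(v_i)$ is less than $\pi$. A side is collapsible if the exterior angles at its endpoints have sum less than $\pi$, and this sum is the new exterior angle. If some exterior angle is nonpositive, we collapse a side next to it. If all are positive, we collapse any of the sides. We conclude by induction on $n$. For the last claim, note that $t(B)\leq0$ and $\pi-t(B)=3\pi+2\pi\mu(B)$.
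\end{proof}

\begin{lemma}\label{cut}
Let $v$ be a corner and let $a$ be a nonseparating curve with $2\pi-\theta(v)<\tau(a)<\pi$. Then $\xi$ reduces to a field of genus $g-1$ with one additional boundary component, of order $-1-\tau(a)/2\pi$. The angle at $v$ becomes $\theta(v)-2\pi+\tau(a)$, and the other old angles are unchanged.
\end{lemma}

\begin{proof}
Add a regular corner $v'$ next to $v$, and join the short side $[v,v']$ to the right of $a$ by a band. Let $e$ run from $v$ along one edge of the band, around $a$, and back along the other edge to $v'$. Cutting along $e$ gives a connected surface of genus $g-1$. One of its boundary components consists of $[v,v']$ and a copy of $e$. It is parallel to $a$, with the surface on its left, so it has $t=\tau(a)$. Thus one new angle is $\pi-\tau(a)$. The two new angles have sum $\theta(v)-\pi$, so the other is $\theta(v)-2\pi+\tau(a)$. Both are positive.
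\end{proof}

\section{Surfaces of genus zero}\label{sec:zero}

We begin with the base case of the induction. It needs no assumption on the holonomy.

\begin{proposition}\label{base}
Let $g=0$. A field with at most one end of order $-1$ is realizable.
\end{proposition}

\begin{proof}
Label the boundary components $B_0,\dots,B_m$ so that $t(B_j)\neq0$ for $j\geq1$. For $j\geq 1$, choose an arc $e_j$ from a side of $B_0$ to a side of $B_j$. By Lemma~\ref{torsor}, we must show that the turning numbers of $e_1,\dots,e_m$ take all values in $\RR^m$ on flat metrics with angles $\theta$.

Choose disjoint annuli $A_j$ parallel to $B_j$ in the interior of $\Sigma\setminus V$, such that $e_j$ crosses $A_j$ once and misses the others. Choose a reference metric which is a product on each $A_j$. For $s\in\RR^m$, let $\rho_s$ be the metric obtained by shearing $A_j$ smoothly through $s_j$ turns. Increasing $s_j$ by one pulls $\rho_s$ back by the Dehn twist in $A_j$.

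We now apply Troyanov's construction \cite{Tro}. The conformal structure of $\rho_s$ extends over $V$ to a compact bordered Riemann surface. The curvature $K_s$ vanishes near $V\cup\partial\Sigma$ and has integral zero by \eqref{GB}. So the Neumann problem $\Delta u_s=K_s$, $\partial_\nu u_s=0$ has a solution on this compact surface, unique up to a constant. The metric $e^{2u_s}\rho_s$ is flat, with geodesic sides and angles $\theta$. By elliptic regularity, $du_s$ depends continuously on $s$.

Let $F_j(s)$ be the turning number of $e_j$ for this flat metric. The map $F:\RR^m\to\RR^m$ is continuous. By uniqueness and the rule for Dehn twists, increasing $s_j$ by one changes $F_j$ by $\pm t(B_j)$, with a fixed sign, and leaves the other coordinates unchanged. Hence $F$ is the sum of an invertible linear map and a periodic map, which is bounded. By Brouwer's fixed point theorem, $F$ is surjective.
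\end{proof}

\begin{proposition}\label{planar}
Let $g=0$. A field with a free end is realizable.
\end{proposition}

\begin{proof}
We use induction on the number $n$ of ends of order $-1$. These ends are boundary components. By Proposition~\ref{base}, we may assume that there are two of them, $B'$ and $B''$. By \eqref{GB}, the orders different from $-1$ have sum $n-2\geq0$. They are not all zero, so some end $E$ has order $\mu>0$. We claim that $\xi$ reduces to a field in which $E$ and $B'$ are replaced by one boundary component of order $\mu-1$. Add a regular corner $v'$ on $B'$.

If $E$ is a cone, we collapse an arc from $v'$ to $E$. If $E$ is a boundary component, we merge its corners into one corner $v$ by Lemma~\ref{merge}. For an arc $e$ from $v$ to $v'$ we then have
$$\beta_l+\beta_r=T,\qquad\text{where}\quad T=-t(E)=2\pi(1+\mu)>2\pi.$$
A band sum of $e$ with a curve around $B''$ changes $\beta_l$ by $\pm2\pi$, so we may assume that $\beta_l\notin T\ZZ$. Dehn twists around $E$ change $\beta_l$ by arbitrary multiples of $T$, so we may assume that $0<\beta_l<T$. Now $e$ is collapsible. The resulting boundary component has $t=2\pi-T$, so its order is $\mu-1$. This proves the claim.

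The new field has $n-1$ ends of order $-1$. It still has a free end, because if $E$ was free then $\mu-1$ is not an integer. So it is flexible, and it is realizable by induction. We conclude by Corollary~\ref{reduce}.
\end{proof}

\section{Nontrivial holonomy}\label{sec:nontrivial}

\subsection{Removing the handles}

To apply Lemma~\ref{cut} we need a corner with a large angle. Let $M$ be the sum of the orders of the cones of positive order.

\begin{lemma}\label{hub}
Let $B$ be a boundary component and $a$ a nonseparating curve. By collapses which avoid $a$ and involve only $B$ and the cones of positive order, we can create on $B$ a corner of angle
$$\Theta=3\pi+2\pi\bigl(\max(\mu(B),-1)+M\bigr).$$
If no boundary component has positive order, then $\Theta\geq3\pi+2\pi(2g-2)$.
\end{lemma}

\begin{proof}
Add a regular corner on $B$. If $\mu(B)\geq-1$, merge it with all other corners of $B$ by Lemma~\ref{merge}. Since $\Sigma\setminus a$ is connected, we can then collapse each cone of positive order into this corner along an arc disjoint from $a$. This gives $\Theta$. If no boundary component has positive order, then $\mu(B)+M\geq2g-2$ by \eqref{GB}.
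\end{proof}

\begin{proposition}\label{negative}
Suppose that $\xi$ has a free end $E$ of negative order, and a boundary component other than $E$. Then $\xi$ is realizable.
\end{proposition}

\begin{proof}
We use induction on $g$. The case $g=0$ is Proposition~\ref{planar}. Let $g\geq1$, and let $B$ have the largest order among the boundary components other than $E$. Either $\mu(B)>0$, or no boundary component has positive order. In both cases $\Theta\geq3\pi$. By Lemma~\ref{curves} there is a nonseparating curve $a$ with $|\tau(a)|<\pi$. By Lemmas~\ref{hub} and~\ref{cut}, $\xi$ reduces to a field of genus $g-1$ in which $E$ is unchanged. This field is flexible, and it is realizable by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

If $g=0$, then the homology of $\Sigma\setminus V$ is generated by curves around the ends. So some end has non-integer order, and Proposition~\ref{planar} applies. From now on let $g\geq1$, and let $B$ be a boundary component of largest order. Then $\Theta\geq3\pi$, and the inequality is strict if $g\geq2$.

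Suppose that $g\geq2$. There is a nonseparating curve $a$ with $0<|\tau(a)|\leq\pi$. Indeed, if part (2) of Lemma~\ref{curves} applies, then $\lambda$ divides $2\pi$, and $\lambda\neq2\pi$ because the holonomy is nontrivial. Orient $a$ so that $-\pi\leq\tau(a)<0$. By Lemmas~\ref{hub} and~\ref{cut}, $\xi$ reduces to a field with an additional boundary component of order in $(-1,-\frac12]$. This is a free end of negative order, so we conclude by Proposition~\ref{negative} and Corollary~\ref{reduce}.

Suppose that $g=1$. It suffices to find a nonseparating curve $a$ with
\begin{equation}\label{window}
2\pi-\Theta<\tau(a)<0,\qquad\tau(a)\notin2\pi\ZZ,
\end{equation}
since then $\xi$ reduces to a field of genus zero with a free end. A curve with $0<|\tau(a)|<\pi$ will do. If there is none, let $\lambda$ be as in Lemma~\ref{curves}. Then $\lambda\notin2\pi\ZZ$ and $\lambda\geq\pi$. Take $a$ with $\tau(a)=-\lambda$, so that \eqref{window} holds if $\Theta>2\pi+\lambda$.

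If $\mu(B)>0$, then $2\pi\mu(B)\geq\lambda$ and $\Theta\geq3\pi+\lambda$. Otherwise $M$ is the sum of all positive orders, and $-M$ is the sum of all negative orders. There are at least three singular ends, so one of these sums has at least two terms, and $2\pi M\geq2\lambda$. Therefore
$$\Theta\geq\pi+2\pi M\geq\pi+2\lambda\geq2\pi+\lambda.$$
We are done unless equality holds throughout. In that case $\lambda=\pi$, $M=1$ and $\mu(B)\leq-1$. It follows that $B$ is the only boundary component, that $\mu(B)=-1$, and that the other singular ends are two cones of angle $3\pi$.

In this last case we merge the corners of $B$ into one regular corner, and realize the resulting flexible field directly. Take a flat cylinder, divide one boundary circle into six equal segments, and glue opposite segments by half-turns. This gives a flat one-holed torus $X$ with geodesic boundary and two cones of angle $3\pi$. The turning numbers of its closed curves are multiples of $\pi$, so Lemma~\ref{curves} gives $\lambda=\pi$ for $X$ as well. Thus both fields have a handle with turning numbers $(0,\pi)$. After reversing the first curve if necessary, an orientation-preserving diffeomorphism matches the handles and the cones. By Lemma~\ref{torsor}, it identifies the two fields. \qed

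\section{Trivial holonomy}\label{sec:trivial}

In this section the holonomy is trivial. So all orders are integers, and the turning numbers of closed curves lie in $2\pi\ZZ$. If $g\geq2$, then $\lambda=2\pi$ in Lemma~\ref{curves}, and every multiple of $2\pi$ is the turning number of a nonseparating curve.

\subsection{Caps}

A {\em cap} is a side whose endpoints have angles $\theta_1,\theta_2$ with $\theta_1+\theta_2<\pi$.

\begin{lemma}\label{cap}
Let $g\geq2$. A field with trivial holonomy, no cones and a cap is realizable.
\end{lemma}

\begin{proof}
Let $B$ be the boundary component containing the cap, and let $\mu=\mu(B)$. If $\mu\leq-2$, then there is another boundary component by \eqref{GB}, and Proposition~\ref{negative} applies.

Let $\mu\geq-1$, so that $t(B)\leq0$. Then $B$ has corners besides the endpoints of the cap, and their exterior angles have negative sum. We merge them by Lemma~\ref{merge}. The resulting corner has angle $\theta_3+2\pi(\mu+2)$, where $\theta_3=\pi-\theta_1-\theta_2>0$. Apply Lemma~\ref{cut} to this corner and a curve $a$ with $\tau(a)=-2\pi(\mu+1)$. Now $B$ has the three angles $\theta_1,\theta_2,\theta_3$, so its order is $-2$, and there is an additional boundary component. We conclude by Proposition~\ref{negative} and Corollary~\ref{reduce}.
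\end{proof}

\subsection{Opening a zero into a boundary component}

Suppose that $\Sigma$ has one boundary component and no cones. For curves $a_i,b_i$ forming a geometric symplectic basis, put
$$\Arf(\xi)=\sum_{i=1}^g\Bigl(\frac{\tau(a_i)}{2\pi}+1\Bigr)\Bigl(\frac{\tau(b_i)}{2\pi}+1\Bigr)\in\ZZ/2\ZZ.$$
This does not depend on the basis \cite{Joh}. The same formula defines the spin parity of a closed translation surface with a single zero. We use two known results.

\begin{theorem}[{\cite{RW,Kaw}}]\label{orbits}
On a surface of genus $g\geq2$ with one boundary component, two nowhere vanishing vector fields with the same Arf invariant are homotopic after an orientation-preserving diffeomorphism.
\end{theorem}

\begin{theorem}[{\cite{KZ}}]\label{parities}
For $g\geq3$, closed translation surfaces of genus $g$ with a single zero exist with both spin parities. For $g=2$ the parity is always odd.
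\end{theorem}

\begin{proposition}\label{single}
Let $g\geq3$. A balanced field with one boundary component, no cones and no convex corners is realizable.
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_n$ be positive multiples of the directions of the consecutive sides, with $\sum_i z_i=0$. After a rotation, none of them is vertical. Extend the indices periodically, and lift the arguments to real numbers $\varphi_i$ such that the corner between the sides $i$ and $i+1$ has angle $\pi+\varphi_i-\varphi_{i+1}$. The sequence $\varphi_i$ is nonincreasing, and $\varphi_{i+n}=\varphi_i-(4g-2)\pi$ by \eqref{GB}.

We first build a model out of half-planes, as in \cite{Boi}. For $k=0,\dots,4g-3$, let $J_k$ be the set of indices $i$ with $|\varphi_i+k\pi|<\pi/2$. These are consecutive, possibly empty, intervals which together make up one period. Consider the broken line which consists of an incoming ray of direction $(-1)^k$, the vectors $z_i$ for $i\in J_k$ in order, and an outgoing ray of direction $(-1)^k$. It is a graph over the real axis. Let $H_k\subset\CC$ be the region on its left. Glue the outgoing ray of $H_k$ to the incoming ray of $H_{k+1}$ by a translation, cyclically in $k$.

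The result is a translation surface $Z$, homeomorphic to $S^1\times[0,\infty)$, with sides $z_1,\dots,z_n$. Its angles are the prescribed ones. This is clear between two sides of the same $J_k$. If $i\in J_k$ and $i+1\in J_{k'}$ with $k<k'$, then the angle is
$$(\pi+\varphi_i+k\pi)+(k'-k-1)\pi+(\pi-\varphi_{i+1}-k'\pi)=\pi+\varphi_i-\varphi_{i+1},$$
and the same computation applies at the end of the period.

Since $\sum_i z_i=0$, the form $dz$ has no residue at infinity, so it has a primitive $f:Z\to\CC$. On each $H_k$ the map $f$ is a translation. Hence for large $R$ the set $\{|f|>R\}$ is a connected covering of $\{|z|>R\}$ of degree $2g-1$. That is, it is isometric to the complement of the ball of radius $R$ in the cone of angle $2\pi(2g-1)$.

By Theorem~\ref{parities}, there is a closed translation surface $Y$ of genus $g$ with a single zero and with spin parity $\Arf(\xi)$. Rescale $Y$ so that the ball of radius $3R$ around the zero is an embedded cone. Replace the ball of radius $2R$ by the annulus $\{|f|\leq2R\}\subset Z$. We obtain a flat surface with one boundary component, with the angles of $\xi$ and with the same Arf invariant. By Theorem~\ref{orbits}, a diffeomorphism matches the turning numbers of all closed curves, and after an isotopy it also matches the corners. Closed curves span $H_1(\Sigma,\partial\Sigma;\ZZ)$ here, so $\xi$ is realized.
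\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Necessity was explained in the introduction, and nontrivial holonomy is covered by Theorem~\ref{main2}. So let $\xi$ be balanced, with $g\geq3$, and forget all regular points. We use induction on the number of ends, and then on the number of corners. Note that being balanced depends only on the set of directions of the sides.

\smallskip
Case (1): There is a cone.

Its order is positive. We collapse it into a corner, adding a regular corner if necessary. The new field is balanced and has fewer ends. We conclude by induction and Proposition~\ref{open}(2).

\smallskip
Case (2): There is no cone, and there is a convex corner $v$.

By Lemma~\ref{cap}, we may assume that there is no cap. The two sides $\sigma,\sigma'$ at $v$ are distinct, since they are not parallel. Choose positive numbers $\ell_\sigma$ as in the definition of a balanced field. Let $\Delta$ be the Euclidean triangle with consecutive edges $\ell_\sigma u(\sigma)$ and $\ell_{\sigma'}u(\sigma')$. Its angles are $\theta(v)$, $\alpha$ and $\alpha'$. Let $w,w'$ be the other endpoints of $\sigma,\sigma'$. As there is no cap, both $\theta(w)$ and $\theta(w')$ are at least $\pi-\theta(v)=\alpha+\alpha'$. If $w=w'$, then $\theta(w)+\theta(v)$ is a positive multiple of $2\pi$, so $\theta(w)>\alpha+\alpha'$.

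Thus all angles remain positive when we subtract $\alpha$ at $w$ and $\alpha'$ at $w'$. We can therefore represent $\xi$ by a field which contains $\Delta$ along $\sigma\cup\sigma'$ and is parallel near $\Delta$. Removing $\Delta$ gives a field $\xi'$ with one corner fewer. It is balanced, because its new side has the direction of $\ell_\sigma u(\sigma)+\ell_{\sigma'}u(\sigma')$. By induction $\xi'$ is realizable, and gluing a triangle similar to $\Delta$ to the new side realizes $\xi$.

\smallskip
Case (3): There is no cone and no convex corner, and there are at least two boundary components.

By \eqref{GB}, some boundary component $B$ has order at least one. Add a regular corner $v'$ on a side $\sigma'$ of another boundary component, and let $\psi\in\RR$ be an argument of $-u(\sigma')$. Lift the arguments of the sides of $B$ to a decreasing sequence $(\varphi_i)_{i\in\ZZ}$, as in the proof of Proposition~\ref{single}. Over one period it decreases by $-t(B)\geq4\pi$.

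Suppose that both $\psi$ and $\psi-2\pi$ occur in this sequence. Then they belong to two different sides with the same direction. We collapse the first of them, which is possible because its endpoints are not convex. This preserves the set of directions, and it can be reversed by Proposition~\ref{open}(2). So, replacing $\psi$ by $\psi-2\pi$ if necessary, we may assume that $\varphi_{i+1}<\psi<\varphi_i$ for some $i$.

Let $e$ be an arc from the corner between the sides $i$ and $i+1$ to $v'$. Its two new angles have sum $\varphi_i-\varphi_{i+1}$. One of them, say $\beta$, lies between the side $i$ and a side of direction $u(\sigma')$, so $\beta\equiv\varphi_i-\psi$ modulo $2\pi$. The complement of $e$ is connected of genus $g$, and by Lemma~\ref{curves}(1) it contains a nonseparating curve with turning number zero. By \eqref{band}, a band sum with this curve changes $\beta$ by $2\pi$ or by $-2\pi$, as we wish. Repeating this, we arrange that the new angles are $\varphi_i-\psi$ and $\psi-\varphi_{i+1}$. Then $e$ is collapsible, and $\xi/e$ is a balanced field of genus $g$ with fewer ends. We conclude by induction and Proposition~\ref{open}(2).

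\smallskip
The only remaining case is Proposition~\ref{single}. \qed

\section{Quadrilateral meshes and obstructions in low genus}\label{sec:mesh}

\subsection{Proof of Corollary~\ref{mesh}}

For a cross field with trivial holonomy, the directions of the sides lie in $\{\pm1,\pm i\}$. So it is balanced exactly when the set of directions is invariant under $u\mapsto-u$. By Theorems~\ref{main1} and~\ref{main2}, it remains to show that a realizable cross field is realized by a mesh.

Triangulate a flat realization, and place each triangle in $\CC$ with the crosses parallel to the axes. The edge vectors satisfy linear equations: they add up to zero around each triangle, glued edges differ by given powers of $i$, and boundary edges are real or imaginary. These equations are defined over $\QQ$, so there is an arbitrarily close solution in $\QQ(i)$. It has the same angles and turning numbers, since these vary continuously and are multiples of $\pi/2$. After rescaling, all triangles have their vertices in $\ZZ[i]$, and all gluing maps preserve the unit grid. The sides lie on the grid and the points of $V$ are among its vertices. So the grid cuts the surface into unit squares. \qed

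\subsection{Fields which are not realizable}

The fields below exist by Lemma~\ref{torsor}, and all of them are cross fields.

\begin{example}\label{ex:trivial}
In each genus $g\leq2$ there is a balanced field without cones which is not realizable.

For $g=0$, take an annulus without corners, in which a crossing arc has turning number $2\pi$. A flat annulus with geodesic boundary is a right cylinder, where every crossing arc has turning number zero.

For $g=1$, take one boundary component with two corners of angle $2\pi$, and a handle with turning numbers $(0,2\pi)$. In a realization the two sides have opposite directions, and hence equal lengths. Gluing them gives a flat torus without cones, where every nonseparating curve has turning number zero.

For $g=2$, take one boundary component with two corners of angles $2\pi$ and $6\pi$, and let all four curves of a geometric symplectic basis have turning number zero. Gluing the two sides of a realization gives a closed translation surface of genus two with a single zero and even spin parity. This contradicts Theorem~\ref{parities}.
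\end{example}

\begin{example}\label{ex:torus}
Take a one-holed torus with one cone of angle $7\pi/2$, one corner of angle $3\pi/2$, and a handle $(a,b)$ with turning numbers $(0,0)$. The two ends have orders $\pm\frac34$, so the holonomy is nontrivial. Suppose that this field is realized. Take a right isosceles triangle, glue its legs to each other, and glue its hypotenuse to the boundary, with its acute vertices at the corner. We obtain a closed flat torus with two cones $p,q$, of orders $\frac34$ and $-\frac34$.

We conclude by the elliptic function argument which excludes certain triangulations of the torus in \cite{IKRSS}. Write the metric as $e^u|dz|$, where $u$ is harmonic away from $p$ and $q$ and has logarithmic singularities with coefficients $\pm\frac34$. The curves $a,b$ have turning number zero for this metric and for $|dz|$. So the harmonic conjugate $u^*$ has no periods along them. Then $\exp\bigl(\frac43(u+iu^*)\bigr)$ is an elliptic function with a single simple pole, which is impossible.
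\end{example}

\end{document}
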